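\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\pd}{\tilde d_T}
\newcommand{\hc}{\hat c}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The Witten Laplacian on Non-compact Manifolds\\
-- {\Large A Short Proof of the Heat Expansion and the Local Index Theorem}}
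\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dai and Yan obtained a heat kernel expansion, with a remainder controlled by a parabolic distance, and a local index theorem for the Witten Laplacian on manifolds of bounded geometry. We give a short proof of both. The remainder estimate comes from one Gronwall inequality for the heat kernel itself, and the index density is read off from the transport equations. No eigenform estimate, Weyl law, Volterra series or rescaling is used. The remainder as originally printed depends incorrectly on the deformation parameter. We prove a corrected estimate on the same range of parameters, and show by examples that the correction is necessary.
\end{abstract}

\section{Introduction}
\subsection{Overview}

Let $f$ be a smooth function on a Riemannian manifold $(M^n,g)$. Witten \cite{Wi} replaced the exterior derivative by $d_{Tf}=d+T\,df\wedge$ and studied the Laplacian $\Box_{Tf}=(d_{Tf}+d_{Tf}^*)^2$. When $M$ is closed and $t\to0$ with $tT^2$ fixed, the pointwise supertrace of $\exp(-t\Box_{Tf})$ tends to a pull-back of the Mathai--Quillen form \cite{MQ}; see \cite{BZ,Lu}.

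Landau--Ginzburg models call for such a result on non-compact spaces, where $|\nabla f|$ is unbounded and the error has to be integrable. Fan and Fang \cite{FF} studied quasi-homogeneous polynomials on $\mathbb C^n$, and Dai and Yan \cite{DY} treated tame functions on manifolds of bounded geometry. Related expansions have since been used for Weyl laws \cite{DY3,BDY} and in mirror symmetry \cite{TY}. We know of no other proof of the theorems of \cite{DY} in their generality.

The proof in \cite{DY} has several stages. Agmon estimates for eigenforms give a weak Weyl law, and hence the trace class property. The invariance of the index under changes of $T$ is taken from the cohomological results of \cite{DY1}. The heat kernel is built as a Volterra series, whose terms are estimated by a parabolic distance, and this is compared with the Agmon distance. Finally, a Getzler rescaling involving $T$ is introduced, and a second Duhamel argument shows that the rescaled kernels converge.

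We keep only the two objects that occur in the statement, namely the heat coefficients and the parabolic distance. Four observations do the rest.
\begin{enumerate}
\item The domain of $d_{Tf}+d_{Tf}^*$ does not depend on $T$, so neither does the index.
\item A single length scale controls all the coefficients, and the action of a curve controls this scale.
\item Duhamel's formula has to be written only once. Integrated in one variable, it bounds a weighted $L^1$ norm of the heat kernel. Used pointwise, it then bounds the remainder. The trace class property is a consequence.
\item If $T$ is given Clifford degree two, the top degree part of the transport equations at the origin contains no derivatives. It is the recursion for the exponential series.
\end{enumerate}

The form of the parametrix is that of \cite{DY}. So is the idea of using the parabolic distance of Li and Yau \cite{LY}, through its triangle inequality and the arithmetic--geometric mean inequality. Truncating an exponential weight is a device from Agmon's method \cite{Ag}. Counting degrees in transport equations goes back to Patodi \cite{Pa} and Getzler \cite{Ge}. The closest precedent for Section \ref{s:lit} is Ludewig's computation \cite{Lu} on closed manifolds, which starts from the expansion of \cite{BP} and uses Getzler's symbol calculus and Mehler's formula. No result of \cite{DY} or \cite{DY1} is used below.

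\subsection{Notations and Assumptions}

Throughout, $(M,g)$ has bounded geometry: it is complete, its injectivity radius $\tau$ is positive, and the curvature and each of its covariant derivatives are bounded. If the injectivity radius is infinite, $\tau$ is any positive number. Put
\[V=|\nabla f|^2,\qquad w=(1+V)^{1/2}.\]

\begin{defn}[\cite{DY}]
Let $\kappa\in[0,1)$. The triple $(M,g,f)$ is \emph{$\kappa$-regular tame} if $|\nabla f|\to\infty$ at infinity and $|\nabla^mf|=O(|\nabla f|^{1+(m-1)\kappa})$ at infinity for each $m\ge1$. It is \emph{$\alpha$-polynomial tame} if moreover $\int_M(\lambda-V)_+^{n/2}\le C\lambda^\alpha$ for all $\lambda\geq0$.
\end{defn}

We always assume $\kappa$-regular tameness. By the Leibniz rule it gives, on all of $M$,
\begin{equation}\label{tame}
|\nabla^mf|\le C_m w^{1+(m-1)\kappa},\qquad |\nabla^mV|\le C_m' w^{2+m\kappa}.
\end{equation}
Polynomial tameness, applied at $2\lambda$, gives $\Vol\{V\le\lambda\}\le C\lambda^{\alpha-n/2}$, and therefore
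\begin{equation}\label{integrable}
\int_M\exp(-b\,w^{1-\kappa})<\infty\qquad\text{for all } b>0.
\end{equation}

The action of a piecewise smooth curve $c:[0,t]\to M$ is
\[S(c)=\int_0^t\Big(\tfrac14|c'|^2+T^2V(c)\Big)ds.\]
The \emph{parabolic distance} $\pd(t,x,y)$ is the infimum of $S$ over curves from $x$ to $y$. It is upper semicontinuous, hence measurable, and concatenation of curves gives
\begin{equation}\label{triangle}
\pd(t,x,y)\le\pd(s,x,z)+\pd(t-s,z,y),\qquad 0<s<t.
\end{equation}
For $d(x,y)<\tau$, let $h(x,y)$ be the mean of $V$ on the minimal geodesic from $x$ to $y$. Traversed at constant speed, this geodesic has action
\[A(t,x,y)=\frac{d^2(x,y)}{4t}+tT^2h(x,y)\ \ge\ \pd(t,x,y).\]

We write $K_{Tf}(t,x,y):\Lambda T_x^*M\to\Lambda T_y^*M$ for the heat kernel of $\Box_{Tf}$. The index $\ind(\Box_{Tf})$ is the dimension of the even part of $\ker\Box_{Tf}$ minus that of the odd part. Constants $C$ never depend on $t,T,x,y$, while $C_T$ may depend on $T$.

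\subsection{Main Results}

The natural small parameter of the expansion is
\[\theta=\theta(t)=t\,T^{-\frac{2\kappa}{1-\kappa}}.\]
Note that $\theta\le1$ when $t\le1\le T$.

\begin{thm}\label{t:heat}
Let $(M,g,f)$ be $\kappa$-regular tame. For $d(x,y)<\tau$ there are smooth coefficients
\[\Theta_{T,j}(x,y)=\sum_{l=0}^{j+[j/3]}T^l\,\Theta_{l,j}(x,y),\qquad \Theta_{T,0}(x,x)=\Id,\]
such that each $\Theta_{l,j}(x,x)$ is a universal polynomial in the curvature, $\nabla f$ and their covariant derivatives at $x$, and the following holds. For every $k\ge0$ and $a\in(0,1)$,
\[
\Big|K_{Tf}(t,x,y)-\frac{e^{-A(t,x,y)}}{(4\pi t)^{n/2}}\sum_{j=0}^kt^j\Theta_{T,j}(x,y)\Big|
\le C\,t^{\frac{(1-\kappa)(k+1)}3-\frac n2}\,T^{-\frac{2\kappa(k+1)}3}e^{C\theta}\,e^{-a\pd(t,x,y)}
\]
whenever $d(x,y)\le\tau/2$, $t\in(0,1]$ and $T\in(0,t^{-1/2}]$.
\end{thm}

Coupling $T$ to $t$ makes the remainder integrable.

\begin{cor}\label{c:diag}
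Let $\bar\beta=1/(1+C_2)$, with $C_2$ as in \eqref{tame}. For $k\ge0$, $a\in(0,1)$ and $t\in(0,1]$,
\[
\Big|K_{t^{-1/2}f}(t,x,x)-\frac{e^{-V(x)}}{(4\pi t)^{n/2}}\sum_{j=0}^k\sum_{l=0}^{j+[j/3]}t^{j-\frac l2}\Theta_{l,j}(x,x)\Big|
\le C\,t^{\frac{k+1}3-\frac n2}\,e^{-a\bar\beta|\nabla f(x)|^{1-\kappa}}.
\]
If $(M,g,f)$ is polynomial tame, then $\exp(-t\Box_{t^{-1/2}f})$ is of trace class. The expansions of its trace and supertrace are obtained by termwise integration, with remainder $O(t^{\frac{k+1}3-\frac n2})$.
\end{cor}

To state the index theorem, take an orthonormal frame $e_i$ and put
\[R_{ijkl}=\big\langle([\nabla_{e_i},\nabla_{e_j}]-\nabla_{[e_i,e_j]})e_k,e_l\big\rangle,\qquad f_{ij}=\nabla^2f(e_i,e_j).\]
In the exterior algebra on $2n$ generators $e^i,\hat e^i$, set
\[\widetilde R=-\sum_{i<j,\,k<l}R_{ijkl}\,e^ie^j\hat e^k\hat e^l,\qquad
\widetilde\nabla^2f=\sum_{i,j}f_{ij}\,e^i\hat e^j .\]
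The Berezin integral $\int^B$ is the coefficient of $e^1\cdots e^n\hat e^1\cdots\hat e^n$.

\begin{thm}[Local index theorem and index formula]\label{t:index}
Let $(M,g,f)$ be $\kappa$-regular tame. For every $x\in M$,
\[
\lim_{t\to0}\tr_sK_{t^{-1/2}f}(t,x,x)=\frac{(-1)^{[\frac{n+1}2]}}{\pi^{n/2}}\,e^{-|\nabla f(x)|^2}\int^B\exp\Big(-\frac{\widetilde R(x)}2-\widetilde\nabla^2f(x)\Big).
\]
If $(M,g,f)$ is polynomial tame, then for every $T>0$,
\[
\ind(\Box_{Tf})=\frac{(-1)^{[\frac{n+1}2]}}{\pi^{n/2}}\int_Me^{-|\nabla f|^2}\int^B\exp\Big(-\frac{\widetilde R}2-\widetilde\nabla^2f\Big).
\]
\end{thm}

\begin{rem}\label{r:compare}
Theorem \ref{t:index} is \cite[Theorem 1.3]{DY}. Theorem \ref{t:heat} has the same coefficients, range of $(t,T)$, power of $t$ and weight $e^{-a\pd}$ as \cite[Theorem 1.1]{DY}. The one difference is that the factor
\[T^{-2\kappa(k+1)/3}e^{C\theta}\qquad\text{is printed there as}\qquad T^{(4-2k)/3}.\]
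For $T$ in a compact subset of $(0,\infty)$ the two estimates are the same. \emph{Uniformly in $T$, the printed estimate is false}, both for $T=t^{-1/2}$ and as $T\to0$; see Section \ref{s:ex}. Our power of $T$ is the one that Lemma 4.9 of \cite{DY} actually yields in the proof of Lemma 3.5 there. The power of $t$ in \cite[Corollary 1.2]{DY} inherits the slip, and the one in Corollary \ref{c:diag} is optimal.
\end{rem}

\section{The Index of the Witten Laplacian}

In this section we list the standard facts that we use, and show that the index is independent of $T$.

\subsection{Review of Standard Facts}

Let $c_i=e^i\wedge-\iota_{e_i}$ and $\hc_i=e^i\wedge+\iota_{e_i}$. These $2n$ operators anticommute, with $c_i^2=-1$ and $\hc_i^2=1$. The ordered monomials $c_I\hc_J$ form a basis of $\operatorname{End}(\Lambda T^*_xM)$. All have supertrace zero, except that
\begin{equation}\label{str}
\tr_s(c_1\cdots c_n\hc_1\cdots\hc_n)=(-1)^{\frac{n(n+1)}2}2^n=(-1)^{[\frac{n+1}2]}2^n .
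\end{equation}
The operator $D_T=d_{Tf}+d_{Tf}^*$ equals $d+d^*+T\hc(\nabla f)$. The Weitzenb\"ock formula reads
\begin{equation}\label{weitz}
\begin{gathered}
\Box_{Tf}=\nabla^*\nabla+\cW+TL+T^2V,\\
\cW=\frac{\mathrm{scal}}4-\frac12\sum_{i<j,\,k<l}R_{ijkl}\,c_ic_j\hc_k\hc_l,\qquad L=\sum_{i,j} f_{ij}\,c_i\hc_j .
\end{gathered}
\end{equation}
For these formulas see \cite{BGV,BZ}. We also use three analytic facts.
\begin{enumerate}
\item[(F1)] Since $M$ is complete, $D_T$ and $D_T^2$ are essentially self-adjoint on compactly supported smooth forms \cite{Ch}.
\item[(F2)] If $Z\ge-c$ is a smooth symmetric endomorphism field, then $\nabla^*\nabla+Z$ has a smooth heat kernel, whose norm is at most $e^{ct}$ times the heat kernel on functions. This is Kato's inequality; see \cite{Gu}.
\item[(F3)] On a ball of radius $3\tau/4$, take normal coordinates and a radially parallel frame. Then $g_{ij}$, $g^{ij}$, the frame and the connection matrices are bounded with all their derivatives, uniformly in the center \cite{Ei,Sh}.
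\end{enumerate}
Since $\kappa<1$, \eqref{tame} gives
\begin{equation}\label{lower}
|\cW+TL|\le C+CTw^{1+\kappa}\le\tfrac12T^2V+C_T .
\end{equation}
The heat kernel on functions has mass at most one, so (F2) gives the crude bound
\begin{equation}\label{crude}
\int_M|K_{Tf}(t,x,y)|\,dx\le e^{C_Tt}.
\end{equation}

\subsection{Independence of the Deformation Parameter}

\begin{prop}\label{p:index}
For $T>0$, $\Box_{Tf}$ has discrete spectrum, and $\ind(\Box_{Tf})$ does not depend on $T$.
\end{prop}
\begin{proof}
By \eqref{weitz} and \eqref{lower}, on compactly supported forms $\|D_Tu\|^2+\|u\|^2$ is equivalent to $\|\nabla u\|^2+\|wu\|^2$. By (F1), the domain of $D_T$ is thus the completion $H$ in the latter norm, whatever $T$ is. The inclusion $H\subset L^2$ is compact, by Rellich's lemma and $w\to\infty$. So $D_T$ has compact resolvent, and $D_T:H^{\rm even}\to (L^2)^{\rm odd}$ is Fredholm of index $\ind(\Box_{Tf})$. This family is norm continuous, since $\|(D_T-D_{T'})u\|\le|T-T'|\,\|wu\|$. Hence its index is constant.
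\end{proof}

As the spectrum is discrete, the Hodge decomposition identifies this index with the Euler characteristic of the $L^2$ cohomology of $d_{Tf}$.

\section{Construction of Parametrix}

In this section we define the coefficients and estimate them. Fix $x$, let $y$ be normal coordinates centered at $x$, and trivialize $\Lambda T^*M$ by radial parallel transport. Write $r=|y|$, $G=\det(g_{ij})$ and $h(y)=h(x,y)=\int_0^1V(sy)\,ds$. Put
\[\cE=(4\pi t)^{-n/2}G^{-1/4}e^{-A},\qquad B=G^{1/4}\circ\nabla^*\nabla\circ G^{-1/4},\]
\[Q_1=B+\cW+TL,\qquad Q_2=-T^2[B,h],\qquad Q_3=-T^4|\nabla h|^2 .\]
For any matrix valued function $U(t,y)$,
\begin{equation}\label{conj}
(\partial_t+\Box_{Tf})(\cE U)=\cE\,\big(\partial_t+t^{-1}r\partial_r+Q_1+tQ_2+t^2Q_3\big)U .
\end{equation}
Indeed, the formula $\nabla^*\nabla(r^2/2)=-n-r\partial_r\log G^{1/2}$ shows that conjugation by $t^{-n/2}G^{-1/4}e^{-r^2/4t}$ turns $\partial_t+\nabla^*\nabla$ into $\partial_t+t^{-1}r\partial_r+B$. Conjugation by $e^{-tT^2h}$ then turns $B$ into $B+tQ_2+t^2Q_3$. It also adds the term $-T^2(h+r\partial_rh)=-T^2V$, which cancels the potential.

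Let $u_0=\Id$ and $u_j=0$ for $j<0$. For $j\ge1$, solve the transport equations
\begin{equation}\label{transport}
(j+r\partial_r)u_j=-\sum_{i=1}^3Q_iu_{j-i},\qquad\text{that is,}\qquad
u_j(y)=-\sum_{i=1}^3\int_0^1s^{j-1}(Q_iu_{j-i})(sy)\,ds .
\end{equation}
Define $\Theta_{T,j}=G^{-1/4}u_j$. As $Q_i$ has degree at most $4i/3$ in $T$, the degree of $u_j$ is at most $[4j/3]=j+[j/3]$. The Taylor coefficients at $0$ of the metric, the connection and $f$ are universal polynomials in the curvature, $\nabla f$ and their covariant derivatives. By \eqref{transport}, so are those of $u_j$. This proves the algebraic assertions of Theorem \ref{t:heat}.

All estimates are expressed by one inverse length,
\[\mu(y)=\max\big\{\bar w^\kappa,\ (T^2\bar w^{2+\kappa})^{1/3}\big\}\ge1,\qquad\text{where }\ \bar w(y)=\max_{0\le s\le1}w(sy).\]

\begin{lem}\label{l:coeff}
For $r\le3\tau/4$ and every multi-index $\beta$, we have $|\partial^\beta u_j|\le C_{j,\beta}\,\mu^{2j+|\beta|}$.
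\end{lem}
\begin{proof}
Say that $F$ has weight $p\ge0$ if $|\partial^\beta F|\le C_\beta\mu^{p+|\beta|}$ for all $\beta$. Weights add under products, and a derivative adds one. The integral in \eqref{transport} preserves weight, because $\mu(sy)\le\mu(y)$. By (F3), $\cW$ and the coefficients of $B$ have weight $0$. We have
\[T^2\bar w^{2+\kappa}\le\mu^3,\qquad T\bar w^{1+\kappa}=(T^2\bar w^{2+\kappa}\cdot\bar w^\kappa)^{1/2}\le\mu^2,\]
and by \eqref{tame} each further derivative of $V$ or $L$ costs $\bar w^\kappa\le\mu$. So $T^2\partial h$ has weight $3$ and $TL$ has weight $2$. Hence $Q_i$ raises weight by at most $2i$, and by induction $u_j$ has weight $2j$.
\end{proof}

Fix a smooth cut-off $\phi(r)$, equal to $1$ for $r\le\tau/2$ and to $0$ for $r\ge3\tau/4$. The parametrix and its error are
\[P(t,x,y)=\phi\,\cE U,\quad\text{where } U=\sum_{j=0}^kt^ju_j,\qquad\qquad \cR(t,x,y)=(\partial_t+\Box_{Tf})P .\]

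\begin{lem}\label{l:error}
Let $\eps=t\mu^2$. For $t\le1$ and $r\le3\tau/4$,
\[|t^ju_j|\le C\eps^j,\qquad |\cR|\le Ct^{-\frac n2-1}\eps^{k+1}(1+\eps)^{k+2}(1+A)^{k+1}e^{-A}.\]
\end{lem}
\begin{proof}
The first bound is Lemma \ref{l:coeff}. By \eqref{conj} and \eqref{transport},
\[\cR=\phi\,\cE\sum_{j\le k<i+j}t^{i+j-1}Q_iu_j+[\nabla^*\nabla,\phi](\cE U).\]
Each term of the sum is at most $Ct^{-1}\eps^{i+j}$, where $k+1\le i+j\le k+3$. Next,
\[|\nabla A|\le C(t^{-1}+t\mu^3)\le Ct^{-1}(1+\eps)^2,\qquad |\nabla U|\le C\mu(1+\eps)^k\le Ct^{-1}(1+\eps)^{k+1}.\]
So the commutator is at most $Ct^{-n/2-1}(1+\eps)^{k+2}e^{-A}$. On its support $\eps A\ge tA\ge\tau^2/16$, so we may insert the factor $C(\eps A)^{k+1}$.
\end{proof}

\section{Parabolic Distance and Heat Kernel Estimate}

We now prove Theorem \ref{t:heat} and Corollary \ref{c:diag}. In this section $0<t\le t_1:=\min\{1,T^{-2}\}$ and $\nu=(1-\kappa)/3$. The first step says that $w$ can be large somewhere on a curve only if the action is large.

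\begin{lem}\label{l:curve}
At every point of a piecewise smooth curve $c:[0,t]\to M$,
\[(\sqrt t\,Tw)^{1-\kappa}\le\big(1+C_2\theta^{\frac{1-\kappa}2}\big)\big(1+S(c)\big).\]
\end{lem}
\begin{proof}
Let $I=1+S(c)$, so that $\int_0^t(\frac14|c'|^2+T^2w^2)\,ds\le I$. At some point of $c$ we have $tT^2w^2\le I$, and hence $(\sqrt tTw)^{1-\kappa}\le I$. By \eqref{tame}, $|\nabla w^{1-\kappa}|\le C_2w$. Also $Tw|c'|\le\frac14|c'|^2+T^2w^2$. So $w^{1-\kappa}$ varies by at most $C_2I/T$ along $c$. Finally, $(\sqrt tT)^{1-\kappa}/T=\theta^{(1-\kappa)/2}$.
\end{proof}

Apply this to the geodesic from $x$ to $y$, whose action is $A$. It bounds $q=tT^2\bar w^2$ by a polynomial in $\theta$ and $A$. Therefore, for some $m=m(\kappa)$,
\[\eps=\max\big\{\theta^{3\nu}q^\kappa,\ \theta^\nu q^{(2+\kappa)/3}\big\}\le C\theta^\nu(1+\theta)^m(1+A)^m .\]
Insert this in Lemma \ref{l:error}. Powers of $1+\theta$ are absorbed by $e^\theta$, and powers of $1+A$ by $e^{-(1-a)A/2}$. Since $A\ge\pd$ and $A\ge d^2/4t$, we obtain, with $p=\nu(k+1)$,
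\begin{equation}\label{three}
e^{a\pd}|\phi\,\cE\,t^ju_j|\le C\theta^{\nu j}e^\theta\cG,\qquad
e^{a\pd}|P|\le Ce^\theta\cG,\qquad
e^{a\pd}|\cR|\le Ct^{-1}\theta^pe^\theta\cG .
\end{equation}
Here $\cG(t,x,y)=t^{-n/2}e^{-(1-a)d^2(x,y)/8t}$ for $d(x,y)\le3\tau/4$, and $\cG=0$ otherwise. Normal coordinates at $y$ show that $\int_M\cG(t,x,y)\,dx\le C$.

\begin{proof}[Proof of Theorem \ref{t:heat}]
Write $K=K_{Tf}$, and assume first that $p>n/2$. We show that for all $x,y\in M$,
\begin{equation}\label{goal}
|K-P|(t,x,y)\le Ct^{-n/2}\theta^pe^{C\theta}e^{-a\pd(t,x,y)}.
\end{equation}
The kernel $P(s,x,\cdot)$ is smooth, has fixed compact support, and tends to $\delta_x\Id$ as $s\to0$. Integrating $\frac d{ds}\,e^{-(t-s)\Box_{Tf}}P(s,x,\cdot)$ over $(0,t)$ gives Duhamel's formula
\[(K-P)(t,x,y)=-\int_0^t\!\!\int_MK(t-s,z,y)\,\cR(s,x,z)\,dz\,ds .\]
The integral converges absolutely by \eqref{crude} and \eqref{three}. For $b>0$, the bounded weight $\rho=\min\{a\pd,b\}$ still satisfies the triangle inequality \eqref{triangle}. Hence
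\begin{equation}\label{duh}
\big(e^\rho|K-P|\big)(t,x,y)\le C\int_0^t\!\!\int_M\big(e^\rho|K|\big)(t-s,z,y)\;\theta(s)^pe^{\theta(s)}\,\cG(s,x,z)\,dz\,\frac{ds}s .
\end{equation}
For $\gamma>1$, put
\[N=\sup_{y\in M,\ 0<t\le t_1}e^{-\gamma\theta(t)}\int_M\big(e^\rho|K|\big)(t,x,y)\,dx .\]
This is finite by \eqref{crude}. Integrate \eqref{duh} in $x$, and use the bound for $P$ in \eqref{three}. Since $\theta$ is linear in time,
\[N\le C+CN\int_0^\infty\theta^pe^{-(\gamma-1)\theta}\,\frac{d\theta}\theta=C+\frac{C\,\Gamma(p)}{(\gamma-1)^p}\,N,\]
where $C$ is independent of $T$, $b$ and $\gamma$. Fix $\gamma$ so large that the last coefficient is at most $1/2$. Then $N\le2C$.

Now return to \eqref{duh} and use $\cG(s,x,z)\le s^{-n/2}$ instead:
\[\big(e^\rho|K-P|\big)(t,x,y)\le CNe^{\gamma\theta(t)}\int_0^t\theta(s)^ps^{-n/2}\,\frac{ds}s\le Ct^{-n/2}\theta^pe^{\gamma\theta}.\]
Letting $b\to\infty$ proves \eqref{goal}. For smaller $k$, use \eqref{goal} for a large $k$ and estimate the extra terms by the first bound in \eqref{three}. Finally, $\theta^p=t^{(1-\kappa)(k+1)/3}T^{-2\kappa(k+1)/3}$, and $\phi=1$ for $d(x,y)\le\tau/2$.
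\end{proof}

\begin{proof}[Proof of Corollary \ref{c:diag}]
For $T=t^{-1/2}$ we have $\theta^\nu=t^{1/3}\le1$. Lemma \ref{l:curve} gives $\pd(t,x,x)\ge\bar\beta\,w(x)^{1-\kappa}-1$, and the pointwise estimate follows. Each $\Theta_{l,j}(x,x)$ is bounded by a power of $w(x)$. So under polynomial tameness, all terms and the remainder are integrable by \eqref{integrable}. In each form degree, the semigroup law gives
\[\Tr e^{-t\Box_{Tf}}=\|e^{-t\Box_{Tf}/2}\|_{\rm HS}^2=\int_M\tr K_{Tf}(t,x,x)\,dx ,\]
which is therefore finite. The remaining assertions follow.
\end{proof}

\begin{rem}
By \eqref{three} and \eqref{goal}, $|K_{Tf}|\le Ct^{-n/2}e^{C\theta}e^{-a\pd}$ on all of $M\times M$. Under polynomial tameness, Lemma \ref{l:curve} then shows that $e^{-t\Box_{Tf}}$ is of trace class for $t\le t_1$, and hence for all $t$. For $T=1$ and $t\le1$ it gives
\[\Tr e^{-t\Box_f}\le Ct^{-n/2}\int_M\exp\big(-(tV)^{(1-\kappa)/2}/C\big)\le Ct^{-\alpha}.\]
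So $\Box_f$ has at most $C\lambda^\alpha$ eigenvalues below $\lambda\ge1$. The weak Weyl law of \cite{DY} is thus a by-product.
\end{rem}

\section{Local Index Theorem for the Witten Laplacian}\label{s:lit}

What remains is algebra. Regard $T$ as an indeterminate, and give $T^lc_I\hc_J$ the degree $2l+|I|+|J|$. Let $F^m$ be the span of the monomials of degree at most $m$, so that $F^mF^{m'}\subset F^{m+m'}$. The symbol $\sigma_m$ on $F^m$ keeps the terms of degree $m$ and replaces $c_i,\hc_i$ by $e^i,\hat e^i$. It is multiplicative, by the Clifford relations.

\begin{lem}\label{l:symbol}
The function $u_j$ takes values in $F^{4j}$, and
\[\sigma_{4j}\big(u_j(0)\big)=\frac1{j!}\Big(-\frac{\widetilde R(x)}2-T\,\widetilde\nabla^2f(x)\Big)^j .\]
\end{lem}
\begin{proof}
The connection matrices $\omega_i$ are combinations of the operators $e^a\wedge\iota_{e_b}$, so they lie in $F^2$. They vanish at $y=0$. Now $B$ is $-\sum g^{ij}\omega_i\omega_j$ plus a differential operator with coefficients in $F^2$. Hence $Q_1$, $Q_2$, $Q_3$ have coefficients in $F^4$, $F^6$, $F^8$ respectively, and \eqref{transport} gives $u_j\in F^{4j}$ by induction.

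The same count shows that $Q_2u_{j-2}$, $Q_3u_{j-3}$ and $(Bu_{j-1})(0)$ lie in $F^{4j-2}$. So at $y=0$, equation \eqref{transport} becomes
\[j\,u_j(0)\equiv-(\cW+TL)(0)\,u_{j-1}(0)\pmod{F^{4j-2}}.\]
By \eqref{weitz}, $\sigma_4(\cW+TL)=\frac12\widetilde R+T\widetilde\nabla^2f$, and the formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:index}]
By Lemma \ref{l:symbol}, $\Theta_{l,j}(x,x)$ has degree at most $4j-2l$. By \eqref{str}, its supertrace vanishes when $j-l/2<n/2$. When $j-l/2=n/2$, the supertrace is determined by the symbol, and it vanishes unless $j\le n$. Summing over these pairs $(l,j)$,
\[\sum_{j-l/2=n/2}\tr_s\Theta_{l,j}(x,x)=(-1)^{[\frac{n+1}2]}2^n\int^B\exp\Big(-\frac{\widetilde R(x)}2-\widetilde\nabla^2f(x)\Big).\]
Let $\mathcal I(x)$ be the density in the theorem. Corollary \ref{c:diag}, with $k=2n$ and $a=1/2$, now gives
\begin{equation}\label{rate}
\big|\tr_sK_{t^{-1/2}f}(t,x,x)-\mathcal I(x)\big|\le C\sqrt t\,\exp\big(-\tfrac12\bar\beta|\nabla f(x)|^{1-\kappa}\big).
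\end{equation}
This proves the first assertion.

On each nonzero eigenspace of $\Box_{Tf}$, the operator $D_T$ is an isomorphism exchanging even and odd forms. So the supertrace of the heat operator is the index. By Proposition \ref{p:index} and Corollary \ref{c:diag}, for all $T>0$ and $t\in(0,1]$,
\[\ind(\Box_{Tf})=\ind(\Box_{t^{-1/2}f})=\int_M\tr_sK_{t^{-1/2}f}(t,x,x)\,dx .\]
By \eqref{rate} and \eqref{integrable}, the right side tends to $\int_M\mathcal I$ as $t\to0$.
\end{proof}

\section{Examples}\label{s:ex}

This section justifies Remark \ref{r:compare}. It plays no part in the proofs above.

\subsection{Large Deformation Parameter}

Take $T=t^{-1/2}$ and $k=3m-1$. Only $Q_3$ contributes to the coefficient of $T^{4m}$ in $u_{3m}$, and $\nabla h(0)=\frac12\nabla V(x)$. So \eqref{transport} gives
\[\Theta_{4m,3m}(x,x)=\frac1{m!}\Big(\frac{|\nabla V(x)|^2}{12}\Big)^m\Id .\]
By Corollary \ref{c:diag} at order $3m$, the remainder at order $k$ equals
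\[(4\pi t)^{-n/2}e^{-V(x)}\,t^{\frac{k+1}3}\big(\Theta_{4m,3m}(x,x)+O(t^{1/3})\big).\]
Thus the power of $t$ in Corollary \ref{c:diag} is attained wherever $\nabla V\ne0$. The bound printed in \cite{DY} is $O(t^{((2-\kappa)k-\kappa-1)/3-n/2})$. It therefore fails at all such points once $(1-\kappa)k>2+\kappa$.

As a check, let $f=x^2/2$ on $\R$. On functions, Mehler's formula gives
\[K_{Tf}(t,x,x)=e^{tT}\Big(\frac{T}{2\pi\sinh2tT}\Big)^{1/2}\exp(-Tx^2\tanh tT).\]
The last exponent is $-tT^2x^2+\frac13t^3T^4x^2-\cdots$, in agreement with $|\nabla V|^2/12=x^2/3$.

\subsection{Small Deformation Parameter}

We show that $e^{C\theta}$ cannot in general be replaced by powers of $t$ and $T$. On $\R$, let
\[f(z)=\tfrac14z^4+\varphi(z),\qquad\varphi(z)=\tfrac14(z^2\sin z^2+\cos z^2).\]
Then $f'(z)=z^3(1+\frac12\cos z^2)$, so $f$ is polynomial tame with $\kappa=1/3$. Let $v\to\infty$, and take $T=v^{-5}$, $t=v^{-1}$, $x=v^2$. On $J=[x-3,x+3]$ we have $T\varphi=o(1)$ and $Tz^3=v(1+o(1))$.

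On functions, $-e^{Tf}\Box_{Tf}e^{-Tf}=\partial^2-2Tf'\partial$. So $e^{T(f(x)-f(y))}K_{Tf}(t,x,y)$ is the density at time $t$ of the diffusion $dX=-2Tf'(X)\,ds+\sqrt2\,dW$ started at $x$, where $W$ is a Brownian motion. Choose $\Phi$ with $\Phi'=e^{2T\varphi}$. It\^o's formula gives
\[d\Phi(X)=\Phi'(X)\big(-2TX^3\,ds+\sqrt2\,dW\big).\]
Since $\Phi'=1+o(1)$ on $J$, we get $X_s=x-2vs+o(1)$ in probability, uniformly until time $t$ or the exit from $J$. So with probability tending to one there is no exit, and $X_t=x-2+o(1)$. The density therefore exceeds $1$ at some $y=x-2+o(1)$, and there
\[K_{Tf}(t,x,y)\ge e^{-T(f(x)-f(y))}=e^{-(2+o(1))v}.\]

On the other hand, for $\eta>0$ we have $\frac14|c'|^2+T^2V\ge|c'|(T^2V+\eta v^2)^{1/2}-\eta v^2$. Hence
\[\pd(t,x,y)\ge\big(\psi(\eta)+o(1)\big)v,\qquad
\psi(\eta)=\frac1\pi\int_0^{2\pi}\sqrt{(1+\tfrac12\cos u)^2+\eta}\;du-\eta .\]
Here $\psi(0)=2$ and $\psi'(0)=2/\sqrt3-1>0$. So $\pd\ge(2+\delta)v$ for a fixed $\delta>0$ and all large $v$. By Lemma \ref{l:coeff}, any truncation of the expansion is at most $v^Ce^{-\pd}$. The remainder is thus at least $e^{-(2+o(1))v}$. If $a(2+\delta)>2$, this exceeds $C(tT)^{-m}e^{-a\pd}$ for any fixed $C$ and $m$, once $v$ is large.

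\end{document}
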